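\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\cqfd}{\hfill\rule{.05in}{.05in}\medskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\Width}{Width}
\DeclareMathOperator{\Inr}{Inr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Optimal exponent and critical time in the stable determination of a coefficient for the wave equation in an infinite wave guide}
\author{Claude}
\date{Autonomous unpublished manuscript}
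\maketitle

\begin{abstract}
We study the recovery of the potential $q$ in the equation $\partial_t^2u-\Delta u+q(x)u=0$, posed in a wave guide $\omega\times\R$ during a time $T$, from the Dirichlet to Neumann map. For potentials bounded in $\mathcal C^\alpha$, with any $\alpha>0$, we prove a H\"older estimate with exponent $2\alpha/(2\alpha+5)$, and we show that this exponent is optimal. The estimate holds when $T$ exceeds a geometric time $T_+$, which is at most the diameter of $\omega$ and at most $\sqrt2$ times its width. Below a second geometric time $T_-$, every H\"older estimate fails. The two times are equal for convex and for strictly star-shaped cross sections.
\end{abstract}

\section*{Introduction}

Let $\omega\subset\R^2$ be a bounded connected domain with $\mathcal C^\infty$ boundary, and let $\Omega=\omega\times\R$, with points written $x=(x',x_3)$. For $T>0$, put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. Given a potential $q\in L^\infty(\Omega)$, which may be complex valued, we study the problem
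\begin{equation}\label{ibvp}
\left\{\begin{array}{ll}\partial_t^2u-\Delta u+q(x)u=0&\text{in }Q,\\ u(0,\cdot)=\partial_tu(0,\cdot)=0&\text{in }\Omega,\\ u=f&\text{on }\Sigma.\end{array}\right.
\end{equation}
As in Kian \cite{Ki}, the data belong to the space $L$ of all $f\in H^{3/2}(\Sigma)$ such that $f_{\vert t=0}=0$ and
\[\norm{f}_L^2=\norm{f}^2_{H^{3/2}(\Sigma)}+\int_\Sigma\frac{\abs{\nabla_\Sigma f}^2}{t}\,d\sigma\,dt<\infty.\]
Here $\nabla_\Sigma$ is the gradient along $\Sigma$, time derivative included. Problem (\ref{ibvp}) has a unique solution $u_q\in\mathcal C([0,T];H^1(\Omega))\cap\mathcal C^1([0,T];L^2(\Omega))$, and the Dirichlet to Neumann (DN) map
\[\Lambda_q:L\to L^2(\Sigma),\qquad f\mapsto\partial_\nu u_q,\]
is bounded (see the appendix). We write $\norm{\Lambda_{q_1}-\Lambda_{q_2}}$ for the operator norm from $L$ to $L^2(\Sigma)$.

For $\alpha>0$ and $n=\lceil\alpha\rceil$, let $\mathcal C^\alpha_b(\overline\Omega)$ be the space of functions whose derivatives of order at most $n-1$ are bounded and uniformly H\"older continuous of order $\alpha-n+1$. Let $B_M$ be the ball of radius $M$ centered at $0$ in this space. The main theorem of \cite{Ki} states that, for $0<\alpha<1$, $T>\Diam(\omega)$ and $q_1,q_2\in B_M$,
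\begin{equation}\label{kian}
\norm{q_1-q_2}_{L^\infty(\Omega)}\leq C\norm{\Lambda_{q_1}-\Lambda_{q_2}}^{\frac{\min(2\alpha,1)\alpha}{3(2\alpha+2)(\min(4\alpha,2)+21)}}.
\end{equation}
Our aim is to find the best exponent in this estimate and the time from which it holds. For $x\in\overline\Omega$ and $\theta,\xi\in\S^2$, set
\[\ell_-(x,\theta)=\inf\{s\geq0:x+s\theta\notin\Omega\},\qquad\ell_+(x,\theta)=\inf\{s\geq0:x+s\theta\notin\overline\Omega\},\]
and let $\theta^\xi=2(\theta\cdot\xi)\xi-\theta$. We define
\[T_\pm=\sup_{x\in\overline\Omega,\ \xi\in\S^2}\ \inf_{\theta\in\S^2}\left[\ell_\pm(x,\theta)+\ell_\pm(x,\theta^\xi)\right].\]
The bracket is the length of a ray that comes from the boundary, is reflected at $x$ by a mirror with normal $\xi$, and returns to the boundary. Our first result is the following.

\begin{theorem}\label{t1}
Let $\alpha>0$, $M>0$ and $T>T_+$. There is a constant $C$, depending only on $\omega$, $T$, $\alpha$ and $M$, such that for all $q_1,q_2\in B_M$,
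\begin{equation}\label{main}
\norm{q_1-q_2}_{L^\infty(\Omega)}\leq C\norm{\Lambda_{q_1}-\Lambda_{q_2}}^{\frac{2\alpha}{2\alpha+5}}.
\end{equation}
\end{theorem}

As in (\ref{kian}), nothing is assumed on the potentials at infinity or near $\partial\Omega$. For $\alpha=\frac12$ the exponent goes from $\frac1{414}$ to $\frac16$, and as $\alpha\to1$ it goes from $\frac1{276}$ to $\frac27$. Our second result shows that Theorem \ref{t1} is sharp.

\begin{theorem}\label{t2}
Let $\alpha>0$ and $M>0$.

\emph{(i)} For every $T>0$ there are $c,C>0$ and real valued potentials $q_\delta\in B_M\cap\mathcal C_0^\infty(\Omega)$, defined for small $\delta>0$, such that
\[\norm{q_\delta}_{L^\infty(\Omega)}=c\delta^\alpha,\qquad\norm{\Lambda_{q_\delta}-\Lambda_0}\leq C\delta^{\alpha+\frac52}.\]
Hence the modulus $\gamma^{2\alpha/(2\alpha+5)}$ in (\ref{main}) cannot be replaced by any $o(\gamma^{2\alpha/(2\alpha+5)})$.

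\emph{(ii)} If $T<T_-$, there are $c>0$ and real valued potentials $q_\lambda\in B_M\cap\mathcal C_0^\infty(\Omega)$, $\lambda\geq1$, such that
\[\norm{q_\lambda}_{L^\infty(\Omega)}=c\lambda^{-\alpha},\qquad\norm{\Lambda_{q_\lambda}-\Lambda_{-q_\lambda}}\leq C_N\lambda^{-N}\quad\text{for every }N.\]
Hence no H\"older estimate holds on $B_M$, whatever the exponent.
\end{theorem}

To describe $T_\pm$, let $\Inr(\omega)=\max_{x'\in\overline\omega}\dist(x',\partial\omega)$, and let $\Width(\omega)$ be the least width of a strip containing $\omega$. We call $\omega$ strictly star-shaped if, for some choice of origin, $\overline\omega\subset\mu\omega$ for all $\mu>1$. Convex domains have this property.

\begin{proposition}\label{p}
\emph{(i)} We have $2\Inr(\omega)\leq T_-\leq T_+\leq\min\left(\Diam(\omega),\sqrt2\Width(\omega)\right)$.

\emph{(ii)} If $\omega$ is strictly star-shaped, then $T_-=T_+$. For arbitrary $\omega$, this equality holds for all but countably many of the domains $\omega_s=\{x':\dist(x',\omega)<s\}$, $s>0$ small.

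\emph{(iii)} If $\omega$ is an ellipse, then $T_-=T_+=\min\left(\Diam(\omega),\sqrt2\Width(\omega)\right)$.
\end{proposition}

Thus Theorem \ref{t1} covers every $T>\Diam(\omega)$, and much shorter times when $\omega$ is thin. We do not decide what happens for $T_-\leq T\leq T_+$, an interval that reduces to one point in the cases of Proposition \ref{p}(ii). The constant in (\ref{main}) comes from a compactness argument and is not explicit. Our proof also shows that $\Lambda_q$ determines a bounded complex potential as soon as $T>2\Inr(\omega)$, by Lemma \ref{complete} and (\ref{id}). For $2\Inr(\omega)<T<T_-$ there is therefore uniqueness without H\"older stability.

In a bounded domain, the use of geometric optic solutions for this problem goes back to Rakesh and Symes \cite{RS}. H\"older estimates were obtained by Sun \cite{Su} and by Isakov and Sun \cite{IS}, and for variable metrics in \cite{SU,BD}. Bao and Yun \cite{BY} showed that the exponent can be taken close to $1$ for sufficiently smooth potentials. These works rely on the X-ray transform, and so on rays that cross the domain without being deflected.

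For real potentials, uniqueness in the optimal time follows from the boundary control method of Belishev \cite{Be,KKL} combined with Tataru's theorem \cite{Ta}. We refer to \cite{FO} for the stability of this method. The extensions known to us to non-self-adjoint operators \cite{KL,KOP} and to the linearized problem \cite{OYY} use a control or convexity condition, or a long time. That invisible singularities prevent H\"older stability is a general principle for linear problems \cite{SU2,KRS}. Busch, Lassas, Oksanen and Salo \cite{BLOS} proved exponential instability for a potential lying in the shadow of an obstacle.

In the wave guide, the works closest to ours are \cite{Ki} and the paper of Kumar and Zimmermann \cite{KZ}. The latter also recovers first order terms, in Sobolev norms and for $T>\Diam(\omega)$, and the exponent in its main theorem is smaller than $10^{-3}$. Time-dependent matrix potentials are treated in \cite{KSV}, with a logarithmic estimate, and a conductivity is recovered from one measurement in \cite{CLS}. We know of no earlier determination of the optimal exponent, or of the critical time for H\"older stability, in this problem.

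Our proof avoids the X-ray transform. The high frequencies of $q_1-q_2$ are measured with two waves that focus at the same point from different directions. The reflection law behind $T_\pm$ is the one familiar from linearized seismic imaging \cite{Bey}. The low frequencies are handled by compactness and uniqueness, following the scheme of \cite{BLR}. This step needs the completeness of products of solutions in a short time, with no convexity assumption. We obtain it from Tataru's theorem and from complex geometric optic solutions in the spirit of \cite{SyU}. Their weight is the polar angle, a limiting Carleman weight identified in \cite{DKSU} and used by Kenig and Salo \cite{KS} for the Calder\'on problem.

Section 1 constructs the two families of solutions. Theorem \ref{t1} is proved in Section 2 and Theorem \ref{t2} in Section 3. The appendix contains what we need on the direct problem, and the proof of Proposition \ref{p}.

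\section{Geometric optic solutions}

We write $\Box=\partial_t^2-\Delta$, $\jb y=(1+|y|^2)^{1/2}$ and $\Pi=(0,T)\times\R^3$. A norm of a function with no subscript is an $L^2$ norm. Transposes refer to the bilinear pairing $\jb{u,v}=\int uv$. Potentials are extended by $0$ outside $\Omega$, and in this section $\norm{q_j}_{L^\infty}\leq M$ for $j=1,2$.

Let $\E_qF$ be the solution of $(\Box+q)u=F$ in $\Pi$ with zero Cauchy data at $t=0$, and $\E_q'F$ the solution with zero Cauchy data at $t=T$. The energy estimate gives $\norm{\E_qF}_{H^1(\Pi)}\leq C\norm F$. The operator $\E_q$ commutes with $J=\int_0^t$, and it commutes with $\partial_t$ on functions that vanish near $t=0$. For such functions we therefore have
\begin{equation}\label{energy}
\norm{\E_qF}\leq C\norm{JF},\qquad\norm{J\E_qF}\leq C\norm{J^2F},\qquad\norm{\E_qF}_{H^2(\Pi)}\leq C(\norm F+\norm{\partial_tF}),
\end{equation}
where the last bound uses the equation to control $\Delta\E_qF$.

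We call $(u_1,u_2)$ an \emph{admissible pair} if $u_j\in H^2(Q)$, $(\Box+q_j)u_j=0$ in $Q$, $u_1$ vanishes near $t=0$, and $u_2$ vanishes near $t=T$.

\subsection{Focusing solutions}

For $b\in\mathcal C_0^\infty(\R\setminus\{0\})$ and $a\in\mathcal C^\infty(\S^2)$, consider the free wave
\begin{equation}\label{U}
U(t,y)=\int_\R\int_{\S^2}e^{i\rho(t+y\cdot\theta)}b(\rho)a(\theta)\,d\theta\,d\rho.
\end{equation}

\begin{lemma}\label{decay}
Let $\mathcal N\subset\R^4$ be an open cone containing $\{(t,-t\theta):t\neq0,\ \theta\in\supp a\}$. For all $\beta$ and $N$,
\[|\partial^\beta U(t,y)|\leq C\jb y^{-1}\jb{|t|-|y|}^{-N}\ \text{ in }\R^4,\qquad|\partial^\beta U(t,y)|\leq C(1+|t|+|y|)^{-N}\ \text{ outside }\mathcal N.\]
\end{lemma}
\textbf{Proof.} Derivatives of $U$ have the same form as $U$, so we may take $\beta=0$. The phase is stationary in $(\rho,\theta)$ only when $y=-t\theta$, which gives the second bound. For $|y|\geq1$, stationary phase on the sphere writes the integral in $\theta$ as $\sum_\pm e^{\pm i\rho|y|}a_\pm(\rho,y)$, with $|\partial_\rho^ka_\pm|\leq C_k|y|^{-1}$ on $\supp b$. Integration by parts in $\rho$ then gives the first bound. For $|y|\leq1$ we integrate by parts in $\rho$ directly. \cqfd

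We denote by $\check m$ the inverse Fourier transform of $m$.

\begin{lemma}\label{focus}
Let $T>T_+$, $x_*\in\overline\Omega$ and $\xi_*\in\R^3\setminus\{0\}$. There are a ball $W\subset\R^3$ centered at $x_*$, a function $0\leq m\in\mathcal C_0^\infty(\R^3)$ with $m(\xi_*)>0$, and a constant $C$ with the following property. For all $q_1,q_2$ bounded by $M$, all $x_0\in W$ and all $\lambda\geq1$, there is an admissible pair such that
\begin{equation}\label{trace}
\norm{{u_1}_{\vert\Sigma}}_L\leq C\lambda^{3/2},\qquad\norm{u_2}_{L^2(\Sigma)}\leq C,
\end{equation}
\begin{equation}\label{product}
\int_\Omega\abs{\int_0^Tu_1u_2\,dt-\lambda^2\check m(\lambda(x_0-x))}dx\leq C\lambda^{-2}.
\end{equation}
\end{lemma}
\textbf{Proof.} \emph{Step 1: geometry.} Let $\xi=\xi_*/|\xi_*|$. Since $T>T_+$, there are directions $\theta_1$, $\theta_2=\theta_1^\xi$ and numbers $s_1,s_2>0$ such that $s_1+s_2<T$ and $x_*+s_j\theta_j\notin\overline\Omega$. These conditions are open in $\theta_1$. We may therefore assume that $\theta_2\neq\pm\theta_1$ and, if $x_*\in\partial\Omega$, that $\theta_j\cdot\nu(x_*)\neq0$. Then $\xi_*=-\rho_*(\theta_1+\theta_2)$ for some $\rho_*\neq0$.

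Fix $t_0\in(s_1,T-s_2)$. Let $V_j\subset\S^2$ be a small open cap around $\theta_j$, let $\Gamma_j=\R V_j$ be the double cone it spans, and let $K_j=\Gamma_j\cap\{|y|\leq2T\}$. If $V_j$, $W$ and $\eta,c>0$ are small enough, the following holds for all $x_0\in W$:
\begin{itemize}
\item[(a)] $2\eta<\min(t_0-s_1,T-t_0-s_2)$, and $\dist(x_0+s\theta,\Omega)\geq\eta$ for $\theta\in V_j$ and $s_j\leq s\leq s_j+\eta$;
\item[(b)] $|y\cdot z|\leq(1-c)|y||z|$ for $z\in\Gamma_1$ and $y\in\Gamma_2$;
\item[(c)] $\int_{\partial\Omega\cap(x_0+K_j)}|x-x_0|^{-2}d\sigma(x)\leq C$.
\end{itemize}
Only (c) with $x_*\in\partial\Omega$ needs an argument. Let $d$ be the signed distance to $\partial\Omega$. We can arrange that $|\theta\cdot\nabla d|\geq c$ in the double ball $2W$ for all $\theta\in V_j$. Every $x\in\partial\Omega\cap2W\cap(x_0+\Gamma_j)$ then satisfies $|d(x_0)|\leq|x-x_0|\leq|d(x_0)|/c$. Since $\sigma(\partial\Omega\cap B(x_0,r))\leq Cr^2$, this part of the integral is bounded. Outside $2W$ the integrand is bounded, and (c) follows.

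\emph{Step 2: the free waves.} Choose $b,a_j\geq0$ with $b(\rho_*)>0$, $a_j(\theta_j)>0$ and $\supp a_j\subset V_j$. Let $U_j$ be given by (\ref{U}) with $a=a_j$. With $s=t-t_0$ and $y=x-x_0$, put
\[w_1=\lambda^{3/2}U_1(\lambda s,\lambda y),\qquad w_2=\lambda^{3/2}U_2(-\lambda s,\lambda y).\]
Then
\begin{equation}\label{m}
\int_\R w_1w_2\,dt=2\pi\lambda^2\int e^{i\lambda\rho y\cdot(\theta+\theta')}b(\rho)^2a_1(\theta)a_2(\theta')\,d\rho\,d\theta\,d\theta'=\lambda^2\check m(-\lambda y),
\end{equation}
where $m$ is the density of the image of the measure $(2\pi)^4b^2a_1a_2\,d\rho\,d\theta\,d\theta'$ under the map $(\rho,\theta,\theta')\mapsto-\rho(\theta+\theta')$. This map is a submersion where $\rho\neq0$ and $\theta'\neq\pm\theta$. Hence $0\leq m\in\mathcal C_0^\infty(\R^3)$ and $m(\xi_*)>0$.

For $0\leq t\leq T$, Lemma \ref{decay} gives
\begin{equation}\label{point}
|\partial^\beta w_j|\leq C\lambda^{|\beta|+\frac12}\jb{\lambda(|s|-|y|)}^{-4}g_j(y),\qquad g_j(y)=\frac{\mathbf 1_{K_j}(y)}{|y|}+\lambda\jb{\lambda y}^{-4}.
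\end{equation}
Integrating first in $t$, and using (c) on $\Sigma$, we obtain
\begin{equation}\label{wL2}
\|\partial^\beta w_j\|_{L^2(\Pi)}+\|\partial^\beta w_j\|_{L^2(\Sigma)}\leq C\lambda^{|\beta|}.
\end{equation}

\emph{Step 3: the remainders.} Let $\chi_1,\chi_2$ be smooth functions of $t$ with values in $[0,1]$. We require $\chi_1=0$ for $s\leq-s_1-\eta$ and $\chi_1=1$ for $s\geq-s_1$, while $\chi_2=1$ for $s\leq s_2$ and $\chi_2=0$ for $s\geq s_2+\eta$. Put
\[e_j=\mathbf 1_\Omega\Box(\chi_jw_j)=\mathbf 1_\Omega(2\chi_j'\partial_tw_j+\chi_j''w_j).\]
By (a), on the support of $e_j$ we have $|s|\geq s_j$ and $\big|y-|s|\theta\big|\geq\eta|s|/T$ for all $\theta\in V_j$. So the second bound of Lemma \ref{decay} applies there, and $\norm{e_j}+\norm{\partial_te_j}\leq C\lambda^{-2}$. Define
\[F_j=q_j\chi_jw_j+e_j,\qquad\Psi_1=-\E_{q_1}F_1,\qquad\Psi_2=-\E'_{q_2}F_2,\qquad u_j=\chi_jw_j+\Psi_j.\]
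Then $(\Box+q_j)u_j=0$ in $Q$, $u_1=0$ for $t\leq\eta$, and $u_2=0$ for $t\geq T-\eta$. We estimate $\Psi_1$; the estimates for $\Psi_2$ follow by reversing time.

Replacing $b$ by $-b/\rho^2$ gives a wave $\tilde w$ that satisfies (\ref{wL2}) and $w_1=\lambda^{-2}\partial_t^2\tilde w$. Thus
\[\chi_1w_1=\lambda^{-2}\left[\partial_t^2(\chi_1\tilde w)-2\partial_t(\chi_1'\tilde w)+\chi_1''\tilde w\right].\]
It follows that $\|J^kF_1\|\leq C\lambda^{-k}$ for $k=0,1,2$. We also have $\norm{\partial_tF_1}\leq C\lambda$. By (\ref{energy}),
\begin{equation}\label{rem}
\lambda^2\norm{J\Psi_1}+\lambda\norm{\Psi_1}+\norm{\Psi_1}_{H^1(\Pi)}+\lambda^{-1}\norm{\Psi_1}_{H^2(\Pi)}\leq C.
\end{equation}
Interpolation in (\ref{wL2}) gives $\norm{\chi_1w_1}_{H^{3/2}(\Sigma)}\leq C\lambda^{3/2}$. The trace theorem gives $\norm{\Psi_1}_{H^{3/2}(\Sigma)}\leq C\lambda$ and $\norm{\Psi_2}_{L^2(\Sigma)}\leq C$. Since $u_1=0$ for $t\leq\eta$, this proves (\ref{trace}).

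\emph{Step 4: the product.} The function $U_1(t,y)U_2(-t,y)$ is rapidly decreasing in $\R^4$, by Lemma \ref{decay} and (b). Hence $(1-\chi_1\chi_2)w_1w_2$ is $O(\lambda^{-2})$ in $L^1(\R^4)$. Also $\norm{\Psi_1\Psi_2}_{L^1(\Pi)}\leq C\lambda^{-2}$ by (\ref{rem}). In view of (\ref{m}) and of the symmetry between the two waves, (\ref{product}) will follow from
\begin{equation}\label{cross}
\norm{\Psi_1w_2}_{L^1(\Pi)}\leq C\lambda^{-2}.
\end{equation}
Write $\Psi_1=-\E_0(q_1\chi_1w_1)-\E_0(e_1+q_1\Psi_1)$. The last term is $O(\lambda^{-2})$ in $L^2(\Pi)$, by (\ref{energy}) and (\ref{rem}). For the first one we use Kirchhoff's formula
\[\E_0F(t,x)=\int\frac{F(t-|x-z|,z)}{4\pi|x-z|}\,dz,\]
where $F=0$ for $t<0$. Inserting (\ref{point}) and integrating in time, we find
\[\norm{w_2\,\E_0(q_1\chi_1w_1)}_{L^1(\Pi)}\leq C\sum_{\pm,\pm}\iint\frac{g_1(z)g_2(y)}{|y-z|}\big\langle\lambda(|y-z|\pm|y|\pm|z|)\big\rangle^{-4}dy\,dz.\]
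We have $\int\lambda\jb{\lambda z}^{-4}dz=C\lambda^{-2}$ and $\sup_z\int g_j(y)|y-z|^{-1}dy\leq C$. So the terms containing the second part of $g_1$ or of $g_2$ are $O(\lambda^{-2})$.

In the remaining term, $z\in K_1$ and $y\in K_2$. By (b), we have $|y-z|^2\geq c(|y|^2+|z|^2)$ and $\big||y-z|^2-(|y|\pm|z|)^2\big|\geq2c|y||z|$. The second inequality implies
\[\big||y-z|\pm|y|\pm|z|\big|\geq\tfrac c2\min(|y|,|z|).\]
By symmetry in $y$ and $z$, this term is at most
\[C\iint_{|z|\leq|y|\leq2T}\frac{\jb{\lambda z}^{-4}}{|z||y|^2}\,dy\,dz\leq C\lambda^{-2}.\]
This proves (\ref{cross}). \cqfd

\subsection{Complex geometric optic solutions}

Here $(r,\vartheta)$, with $|\vartheta|\leq\pi$, are polar coordinates for $x'$ around a point $a\in\R^2$.

\begin{lemma}\label{cgo}
Let $R>0$ and $h\in\mathcal C_0^\infty(\R)$. Let $Y\subset\R^2$ be a closed set such that $Y\cap\{r\leq R\}\subset\{r>0,\ |\vartheta|<1\}$. For large $\tau>0$ there are $U_1,U_2\in H^2(\R^3)$ such that the functions $\phi_j=(-\Delta+\tau^2+q_j)U_j$ vanish on $Y\times\R$ and satisfy $\norm{\phi_j}\leq Ce^{2R\tau}$. Moreover, for every $p\in L^\infty(\R^3)$ supported in $Y\times\R$,
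\begin{equation}\label{limit}
\lim_{\tau\to\infty}\int_{\R^3}pU_1U_2\,dx=4\pi\int_{r<R}\frac{p(x)h(x_3)^2}{\sqrt{R^2-r^2}}\,dx.
\end{equation}
\end{lemma}
\textbf{Proof.} By compactness, for some small $\varepsilon>0$ the set $Y$ is contained in
\[O=\{r>R+\varepsilon\}\cup\{r>\varepsilon,\ |\vartheta|<1-\varepsilon\}.\]
Fix a cutoff $\chi(x')$ with values in $[0,1]$, compactly supported in $\{0<r<R+2\varepsilon,\ |\vartheta|<1\}$, and equal to $1$ on $O\cap\{r\leq R+\varepsilon\}$. Let $\varphi(\vartheta)$ be smooth and $2\pi$-periodic, with $\varphi=\vartheta$ on $[-1,1]$, $|\varphi'|\leq1$ and $|\varphi|\leq\frac32$. Put
\[P_\pm=e^{\mp\tau R\varphi}(-\Delta+\tau^2)e^{\pm\tau R\varphi},\qquad\mathcal L=-(r\partial_r)^2+\tau^2(r^2-R^2).\]

\emph{Step 1: a Carleman estimate.} We claim that, for large $\tau$,
\begin{equation}\label{carl}
\tau\norm v\leq C\norm{P_\pm v},\qquad v\in\mathcal C_0^\infty(O\times\R).
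\end{equation}
On the support of $\chi$ we have
\begin{equation}\label{sector}
r^2P_\pm=(\mathcal L-\partial_\vartheta^2-r^2\partial_{x_3}^2)\mp2\tau R\partial_\vartheta.
\end{equation}
For the measure $r^{-1}dr\,d\vartheta\,dx_3$, the bracket is symmetric and commutes with the skew-symmetric operator $\partial_\vartheta$. The two terms of $r^2P_\pm(\chi v)$ are therefore orthogonal for the real scalar product. With Poincar\'e's inequality in $\vartheta$, this gives $\tau\norm{\chi v}\leq C\norm{P_\pm(\chi v)}$.

Next let $\tilde\chi(r)$ be smooth, equal to $0$ for $r\leq R+\varepsilon/2$ and to $1$ for $r\geq R+\varepsilon$. With $\Phi=\pm R\varphi$, integration by parts gives
\[\mathrm{Re}\int\tilde\chi^2\bar v\,P_\pm v=\int\tilde\chi^2\left(|\nabla v|^2+\tau^2(1-|\nabla\Phi|^2)|v|^2\right)+2\,\mathrm{Re}\int\tilde\chi\bar v\,\nabla\tilde\chi\cdot(\nabla v+\tau v\nabla\Phi).\]
On the support of $\tilde\chi$ we have $|\nabla\Phi|\leq R/(R+\varepsilon/2)<1$. Hence $I=\tau\norm{\tilde\chi v}+\norm{\tilde\chi\nabla v}$ satisfies $I\leq C(\tau^{-1}\norm{P_\pm v}+\norm v)$. In $O$, both $1-\chi$ and $\nabla\chi$ vanish where $\tilde\chi\neq1$. Therefore
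\[\tau\norm v\leq C\norm{P_\pm(\chi v)}+I\leq C\norm{P_\pm v}+CI\leq C\norm{P_\pm v}+C\norm v,\]
and (\ref{carl}) follows.

For large $\tau$, estimate (\ref{carl}) also holds for $P_\pm+q_j$. The transpose of $P_\pm$ is $P_\mp$. By the Hahn--Banach theorem, for each $H\in L^2(O\times\R)$ the equation $(P_\pm+q_j)\Psi=H$ has a solution in $O\times\R$ with $\norm\Psi\leq C\tau^{-1}\norm H$.

\emph{Step 2: the amplitude.} Let $b\in\mathcal C_0^\infty(\R)$ be real and even, with $b=1$ on $\{\cosh s\leq2R/\varepsilon\}$. For $\varepsilon\leq r\leq R+2\varepsilon$, put
\[v_\tau(r)=\tau^{1/2}\int_\R e^{i\tau(r\sinh s-Rs)}b(s)\,ds.\]
A direct computation gives $\mathcal Le^{i\tau r\sinh s}=-(\partial_s^2+\tau^2R^2)e^{i\tau r\sinh s}$. After integration by parts, $\mathcal Lv_\tau$ involves only $b'$ and $b''$, on whose supports the phase is not stationary. Thus $\mathcal Lv_\tau=O(\tau^{-\infty})$. The phase has no stationary point for $r>R$, so $v_\tau$ and $v_\tau'$ are $O(\tau^{-\infty})$ on compact subsets of $\{r>R\}$. For $r<R$, stationary phase gives
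\[v_\tau(r)=2\sqrt{2\pi}\,(R^2-r^2)^{-1/4}\cos\left(\tau S(r)+\tfrac\pi4\right)+O(\tau^{-1})\]
locally uniformly. Here $S(r)=\sqrt{R^2-r^2}-R\,\mathrm{arccosh}(R/r)$ satisfies $S'>0$.

We also have the uniform bound $|v_\tau(r)|\leq C\delta^{-1/4}$, where $\delta=|R-r|$. Indeed, for $|s|\leq c\sqrt\delta$ with $c$ small, the derivative of the phase has modulus at least $\delta/2$. This part of the integral is therefore at most $C\min(\sqrt\delta,(\tau\delta)^{-1})\leq C\tau^{-1/2}\delta^{-1/4}$. For $|s|\geq c\sqrt\delta$, the second derivative has modulus at least $c\varepsilon\sqrt\delta$, and van der Corput's lemma gives the same bound. These facts and the Riemann--Lebesgue lemma show that
\begin{equation}\label{weak}
v_\tau^2\rightharpoonup4\pi\mathbf 1_{\{r<R\}}(R^2-r^2)^{-1/2}\quad\text{weakly in }L^1(\varepsilon,R+2\varepsilon).
\end{equation}

\emph{Step 3: the solutions.} Let $\Theta=\chi v_\tau h(x_3)$. By (\ref{sector}) and Step 2, both $\Theta$ and $(P_\pm+q_j)\Theta$ are bounded in $L^2(O\times\R)$. Step 1 then provides $\Psi_j$ with $\norm{\Psi_j}\leq C/\tau$ such that
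\[\tilde U_1=e^{\tau R\varphi}(\Theta+\Psi_1),\qquad\tilde U_2=e^{-\tau R\varphi}(\Theta+\Psi_2)\]
solve $(-\Delta+\tau^2+q_j)\tilde U_j=0$ in $O\times\R$. The complement of $O$ is compact and disjoint from $Y$. So there is a smooth $\zeta(x')$ supported in $O$, equal to $1$ near $Y$ and outside a compact set. Put $U_j=\zeta\tilde U_j$. Then $\phi_j=-[\Delta,\zeta]\tilde U_j$ vanishes on $Y\times\R$, and Caccioppoli's inequality gives $\norm{\phi_j}\leq C\tau e^{3R\tau/2}$. Since $U_j$ and $\Delta U_j$ are in $L^2$, we have $U_j\in H^2(\R^3)$. Finally, $U_1U_2=\Theta^2+O(\tau^{-1})$ in $L^1(Y\times\R)$, so (\ref{limit}) follows from (\ref{weak}). \cqfd

\section{Stability estimate}

In this section we prove Theorem \ref{t1}. We put $q=q_1-q_2$, extended by $0$, and $\gamma=\norm{\Lambda_{q_1}-\Lambda_{q_2}}$. By identity (\ref{id}) of the appendix, every admissible pair satisfies
\begin{equation}\label{basic}
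\abs{\int_Qqu_1u_2\,dx\,dt}\leq\gamma\norm{{u_1}_{\vert\Sigma}}_L\norm{u_2}_{L^2(\Sigma)}.
\end{equation}
Note that $\gamma$ is unchanged when both potentials are translated in $x_3$. Fix $\psi\in\mathcal C_0^\infty(\R^3)$, equal to $1$ for $|\xi|\leq1$ and supported in $\{|\xi|\leq2\}$. Let $S_\lambda$ be the Fourier multiplier $\psi(D/\lambda)$. We begin with the high frequencies.

\begin{lemma}\label{high}
Let $T>T_+$. There is a constant $C$ such that, for all $q_1,q_2$ bounded by $M$ and all $\lambda\geq1$,
\[\norm{S_\lambda q-S_{\lambda/2}q}_{L^\infty(\Omega)}\leq C\left(\lambda^{5/2}\gamma+\lambda^{-1}\norm q_{L^\infty}\right).\]
\end{lemma}
\textbf{Proof.} By translation invariance and compactness of $\overline\omega$, it is enough to prove the bound near a given point $x_*\in\overline\omega\times\{0\}$. For $W$ and $m$ as in Lemma \ref{focus}, estimates (\ref{trace}), (\ref{product}) and (\ref{basic}) give
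\begin{equation}\label{mD}
\abs{m(D/\lambda)q(x_0)}\leq C\left(\lambda^{5/2}\gamma+\lambda^{-1}\norm q_{L^\infty}\right),\qquad x_0\in W.
\end{equation}
Adding finitely many such functions $m$ and intersecting the corresponding balls, we obtain (\ref{mD}) with an $m$ that is positive on $\{\frac12\leq|\xi|\leq2\}$. Then $\psi(\xi)-\psi(2\xi)=k(\xi)m(\xi)$ with $k\in\mathcal C_0^\infty(\R^3)$, and
\[(S_\lambda q-S_{\lambda/2}q)(x)=\int\lambda^3\check k(\lambda(x-x_0))\,m(D/\lambda)q(x_0)\,dx_0.\]
Let $x$ lie in the half ball $\frac12W$. The integral over $W$ is bounded by means of (\ref{mD}). The rest is at most $C\lambda^{-1}\norm q_{L^\infty}$, because $\check k$ is rapidly decreasing. \cqfd

For the low frequencies we need the unique continuation theorem of Tataru \cite{Ta}, in the following global form (see \cite{LL} for an exposition).

\medskip\noindent\textbf{(UC)} \emph{Let $Z\subset\R^k$ be open and convex, $V\subset Z$ open and nonempty, and $q_0\in L^\infty(Z)$. Suppose that $w\in H^1_{loc}((t_1,t_2)\times Z)$ solves $(\Box+q_0)w=0$ and vanishes on $(t_1,t_2)\times V$. Then $w$ vanishes where $t_1+\dist(x,V)<t<t_2-\dist(x,V)$.}

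\begin{lemma}\label{complete}
Let $T>2\Inr(\omega)$ and $q_1,q_2,p\in L^\infty(\Omega)$. Assume that
\begin{equation}\label{orth}
\int_Qp\,(\E_{q_1}F)(\E'_{q_2}G)\,dx\,dt=0\quad\text{for all }F,G\in\mathcal C_0^\infty\left((0,T)\times(\R^3\setminus\overline\Omega)\right).
\end{equation}
Then $p=0$.
\end{lemma}
\textbf{Proof.} Suppose that $p\neq0$, and let $K\subset\overline\omega$ be the closure of the projection of $\supp p$ on $\R^2$. Since $T>2\Inr(\omega)$, there is a point $c_0\notin\overline\omega$ with $d=\dist(c_0,K)<T/2$. Let $\mathcal D$ be the open disc of center $c_0$ and radius $d$. Put $Z=\mathcal D\times\R$ and $T_0=T-2d>0$. Then $p=0$ in $Z$, and there is a point $z\in K\cap\partial\mathcal D$.

\emph{Step 1: moving the sources into $Z$.} Let $G_j(t)\phi$ be the solution of $(\Box+q_j)u=0$ in $\R\times\R^3$ with Cauchy data $(0,\phi)$. We have $\norm{G_j(t)}\leq Ce^{Ct}$ on $L^2(\R^3)$ for $t\geq0$. For large $\tau$, the Laplace transform of $G_j$ is $\mathcal R_j(\tau)=(-\Delta+q_j+\tau^2)^{-1}$. In particular, $G_j(t)$ is its own transpose. Put
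\[\mathcal B(t;\phi_1,\phi_2)=\int_0^t\jb{p\,G_1(s)\phi_1,G_2(t-s)\phi_2}\,ds\quad\text{for }t\geq0,\]
and $\mathcal B=0$ for $t<0$. Taking $F=\zeta_1(t)\phi_1(x)$ and $G=\zeta_2(t)\phi_2(x)$ in (\ref{orth}), we get
\[\iint\zeta_1(s)\zeta_2(t)\,\mathcal B(t-s;\phi_1,\phi_2)\,ds\,dt=0.\]
Hence $\mathcal B(t;\phi_1,\phi_2)=0$ for $t<T$ and $\phi_1,\phi_2\in L^2(\R^3\setminus\overline\Omega)$.

Fix such a $\phi_1$. We have $\mathcal B(t;\phi_1,\phi_2)=\jb{w(t),\phi_2}$, where $w\in H^1_{loc}(\R^4)$ is the forward solution of $(\Box+q_2)w=\mathbf 1_{\{t>0\}}\,p\,G_1(t)\phi_1$. The right-hand side vanishes in $\R\times Z$. For $t<T$, the function $w$ vanishes on $V=Z\setminus\overline\Omega$, an open set that contains $\{c_0\}\times\R$. By (UC), $w=0$ in $(-\infty,T-d)\times Z$.

Now fix $\phi_2\in L^2(Z)$ and repeat the argument with the two indices exchanged. We find that $\mathcal B(t;\phi_1,\phi_2)=0$ for $t<T_0$ and all $\phi_1,\phi_2\in L^2(Z)$. Taking the Laplace transform, we obtain for large $\tau$
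\begin{equation}\label{exp}
\abs{\int p\,(\mathcal R_1(\tau)\phi_1)(\mathcal R_2(\tau)\phi_2)\,dx}\leq Ce^{-\tau T_0}\norm{\phi_1}\norm{\phi_2},\qquad\phi_1,\phi_2\in L^2(Z).
\end{equation}

\emph{Step 2: probing across $\partial\mathcal D$.} We measure polar angles from the direction $e=(z-c_0)/d$. Fix $0<R_0<\min(d,T_0/4)$ and put $a_0=z-R_0e$. The closed disc of center $a_0$ and radius $R_0$ meets $Y=\R^2\setminus\mathcal D$ only at $z$. By compactness, there is $\eta>0$ with $4(R_0+\eta)<T_0$ such that the hypothesis of Lemma \ref{cgo} holds whenever $|a-a_0|<\eta$ and $0<R<R_0+\eta$.

The solutions given by that lemma are $U_j=\mathcal R_j(\tau)\phi_j$, with $\phi_j\in L^2(Z)$. For them, the right-hand side of (\ref{exp}) is at most $Ce^{(4R-T_0)\tau}$, which tends to $0$. With $p_h(x')=\int p(x',x_3)h(x_3)^2dx_3$, it follows from (\ref{limit}) that
\[v(R,a):=\frac1{2\pi}\int_{|x'-a|<R}\frac{p_h(x')}{\sqrt{R^2-|x'-a|^2}}\,dx'=0,\qquad|a-a_0|<\eta,\quad0<R<R_0+\eta.\]
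By Poisson's formula, $v$ is the solution of the free wave equation in $\R\times\R^2$ with Cauchy data $(0,p_h)$, the variable $R$ being the time. This solution has finite energy and is odd in time. By (UC), it vanishes near $\{0\}\times B(a_0,R_0+\eta)$. Thus $p_h=0$ in $B(a_0,R_0+\eta)$ for every $h$. By polarization, $p=0$ in $B(a_0,R_0+\eta)\times\R$, which contradicts $z\in K$. \cqfd

\begin{lemma}\label{low}
Let $T>2\Inr(\omega)$, $\lambda\geq1$ and $\varepsilon>0$. There is a constant $C$ such that, for all $q_1,q_2$ bounded by $M$,
\[\norm{S_\lambda q}_{L^\infty(\Omega)}\leq C\gamma+\varepsilon\norm q_{L^\infty}.\]
\end{lemma}
\textbf{Proof.} Otherwise there are potentials $q_{1,k},q_{2,k}$ bounded by $M$, with difference $q^{(k)}$, and points $x_k\in\Omega$ such that
\[|S_\lambda q^{(k)}(x_k)|>k\gamma_k+\varepsilon\|q^{(k)}\|_{L^\infty},\qquad\gamma_k=\norm{\Lambda_{q_{1,k}}-\Lambda_{q_{2,k}}}.\]
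Then $q^{(k)}\neq0$ and $\gamma_k/\|q^{(k)}\|_{L^\infty}\to0$. Put $p_k=q^{(k)}/\|q^{(k)}\|_{L^\infty}$. After translating in $x_3$ and extracting a subsequence, we may assume that $x_k\to x_\infty$, and that $q_{j,k}\to q_j$ and $p_k\to p$ in the weak-$*$ topology of $L^\infty(\Omega)$. Since $\check\psi\in L^1$, we get $|S_\lambda p(x_\infty)|\geq\varepsilon$.

Let $F,G$ be as in (\ref{orth}). The functions $u_{1,k}=\E_{q_{1,k}}F$ and $u_{2,k}=\E'_{q_{2,k}}G$ form an admissible pair. They are bounded in $H^2(\Pi)$ by (\ref{energy}), and they are supported in a fixed bounded set. By Rellich's theorem and uniqueness for the limit equations, they converge in $L^2(\Pi)$ to $\E_{q_1}F$ and $\E'_{q_2}G$.

Since $u_{1,k}$ vanishes in a fixed neighborhood of $t=0$, its trace is bounded in $L$. So (\ref{basic}) gives
\[\abs{\int_Qp_ku_{1,k}u_{2,k}\,dx\,dt}\leq C\gamma_k/\|q^{(k)}\|_{L^\infty}\to0.\]
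In the limit we obtain (\ref{orth}). Lemma \ref{complete} gives $p=0$, a contradiction. \cqfd

The extension of $q$ by $0$ is in general discontinuous. The next lemma shows that this causes no loss.

\begin{lemma}\label{approx}
Let $n=\lceil\alpha\rceil$. There are $C$ and $\lambda_1$ such that, for all $q\in\mathcal C_b^\alpha(\overline\Omega)$ extended by $0$ and all $\lambda\geq\lambda_1$,
\[\norm q_{L^\infty}\leq2^{n+1}\norm{S_\lambda q}_{L^\infty(\Omega)}+C\lambda^{-\alpha}\norm q_{\mathcal C_b^\alpha}.\]
\end{lemma}
\textbf{Proof.} A higher order reflection across $\partial\omega$ gives an extension $\tilde q$ to $\R^3$ with $\norm{\tilde q}_{L^\infty}\leq C\norm q_{L^\infty}$ and $\norm{\tilde q}_{\mathcal C^\alpha_b}\leq C\norm q_{\mathcal C_b^\alpha}$. The kernel $\check\psi$ has integral $1$ and its moments of positive order vanish. Hence $\norm{\tilde q-S_\lambda\tilde q}_{L^\infty}\leq C\lambda^{-\alpha}\norm q_{\mathcal C_b^\alpha}$.

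Let $A\geq1$. If $x\in\Omega$ and $\dist(x,\partial\Omega)\geq A/\lambda$, the decay of $\check\psi$ gives $|S_\lambda(\tilde q-q)(x)|\leq C_1A^{-1}\norm q_{L^\infty}$. Thus
\begin{equation}\label{int}
|q(x)|\leq|S_\lambda q(x)|+C\lambda^{-\alpha}\norm q_{\mathcal C_b^\alpha}+C_1A^{-1}\norm q_{L^\infty}.
\end{equation}
If $\dist(x,\partial\Omega)<A/\lambda$, let $\nu$ be the outward normal at the nearest boundary point. For large $\lambda$, estimate (\ref{int}) applies at the points $x-jA\nu/\lambda$, $1\leq j\leq n$. Considering the $n$-th difference of $q$ along $\nu$, we find
\[|q(x)|\leq2^n\max_{1\leq j\leq n}|q(x-jA\nu/\lambda)|+C(A/\lambda)^\alpha\norm q_{\mathcal C_b^\alpha}.\]
It remains to fix $A\geq2^{n+1}C_1$ and to absorb the term in $\norm q_{L^\infty}$. \cqfd

\noindent\textbf{Proof of Theorem \ref{t1}.} By Proposition \ref{p}(i), we have $T>2\Inr(\omega)$. Let $\lambda_0\geq\max(1,\lambda_1)$ and $\lambda=2^k\lambda_0$ with $k\geq0$. Summing the estimate of Lemma \ref{high} over the dyadic scales, we get
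\[\norm{S_\lambda q}_{L^\infty(\Omega)}\leq\norm{S_{\lambda_0}q}_{L^\infty(\Omega)}+C_2\lambda^{5/2}\gamma+C_2\lambda_0^{-1}\norm q_{L^\infty},\]
with $C_2$ independent of $\lambda_0$ and $k$. Fix $\lambda_0$ so large that $C_2\lambda_0^{-1}\leq2^{-n-3}$. Then apply Lemma \ref{low} to $S_{\lambda_0}q$, with $\varepsilon=2^{-n-3}$. Lemma \ref{approx} now gives
\[\norm q_{L^\infty}\leq C\left(\lambda^{5/2}\gamma+\lambda^{-\alpha}\right)+\tfrac12\norm q_{L^\infty},\qquad\lambda=2^k\lambda_0.\]
If $\gamma=0$, we let $k\to\infty$. If $0<\gamma\leq\lambda_0^{-\alpha-5/2}$, we choose $k$ such that $\lambda\leq\gamma^{-2/(2\alpha+5)}<2\lambda$, and (\ref{main}) follows. For larger $\gamma$, estimate (\ref{main}) is a consequence of $\norm q_{L^\infty}\leq2M$. \cqfd

\section{Proof of Theorem \ref{t2}}

We use the operators $E$, $\mathcal P$ and $\mathcal P'$ introduced in the appendix.

\subsection{Optimality of the exponent}

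Fix $x_0\in\Omega$ and write $B_\delta=B(x_0,\delta)$.

\begin{lemma}\label{bump}
There is a constant $C$ such that, for small $\delta$ and every real $q$ supported in $B_\delta$ with $\norm q_{L^\infty}\leq\frac12$,
\[\norm{\Lambda_q-\Lambda_0}\leq C\delta^{5/2}\norm q_{L^\infty}.\]
\end{lemma}
\textbf{Proof.} Let $\tau=1+i\rho$ with $\rho\in\R$, and let $\mathcal R_\tau=(-\Delta+\tau^2)^{-1}$ in $\Omega$, with the Dirichlet condition. Put $v=\mathcal R_\tau F$. Multiplying the equation by $\bar\tau\bar v$ and taking the real part gives $|\tau|\norm v\leq\norm F$. Next, apply (\ref{hidden}) to $\zeta(t)e^{\tau t}v(x)$, where $\zeta\not\equiv0$ vanishes near $t=0$. This gives $\norm{\partial_\nu v}_{L^2(\partial\Omega)}\leq C\norm F$. The Poisson operator $\mathcal P_\tau=-(\partial_\nu\mathcal R_\tau)^t$ is therefore bounded from $L^2(\partial\Omega)$ to $L^2(\Omega)$, uniformly in $\rho$. We claim that
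\begin{equation}\label{conc}
\norm{\mathcal P_\tau g}_{L^2(B_\delta)}^2\leq C\delta^{5/2}|\tau|^{3/2}\norm g^2.
\end{equation}

Let $F\in L^2(B_\delta)$. For every $r>0$,
\[\int_{|\xi|=r}|\hat F|^2d\sigma\leq C\min(\delta^3r^2,\delta)\norm F^2\leq C\delta^{5/2}r^{3/2}\norm F^2.\]
Indeed, the bound $\delta^3r^2$ follows from $|\hat F|^2\leq C\delta^3\norm F^2$. For the bound $\delta$, we cover the sphere by six graphs of bounded slope. Over the plane of $(\xi_2,\xi_3)$, for instance, the Cauchy--Schwarz inequality in $x_1$ and Plancherel's formula give $\int\sup_{\xi_1}|\hat F|^2d\xi_2\,d\xi_3\leq C\delta\norm F^2$. Consequently the solution $G$ of $(-\Delta+\tau^2)G=F$ in $\R^3$ satisfies
\[\norm G^2\leq C\delta^{5/2}\norm F^2\int_0^\infty\frac{r^{3/2}\,dr}{\jb{r-\rho}^2\jb{r+\rho}^2}\leq C\delta^{5/2}|\tau|^{-1/2}\norm F^2.\]
Now let $U=\mathcal P_\tau g$, and let $\chi\in\mathcal C_0^\infty(\Omega)$ be a fixed function equal to $1$ near $x_0$. By Caccioppoli's inequality, $H=(-\Delta+\tau^2)(\chi U)=-[\Delta,\chi]U$ satisfies $\norm H\leq C|\tau|\norm g$. Since $\jb{U,F}=\jb{H,G}$, the claim (\ref{conc}) follows by duality.

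Let $f\in\mathcal C_0^\infty((0,\infty)\times\partial\Omega)$, and solve (\ref{ibvp}) for all $t>0$. The solutions grow at most like $e^{t/\sqrt2}$, so their Laplace transforms exist on $\mathrm{Re}\,\tau=1$. Denote by $\tilde f$ the Laplace transform of $f$. That of $\partial_\nu(u_q-u_0)$ is
\[\mathcal P_\tau^t\,q(1+\mathcal R_\tau q)^{-1}\mathcal P_\tau\tilde f(\tau).\]
The operator $q(1+\mathcal R_\tau q)^{-1}=q-q\mathcal R_\tau q+\cdots$ has norm at most $2\norm q_{L^\infty}$. It is unchanged when multiplied on either side by $\mathbf 1_{B_\delta}$. Hence (\ref{conc}) and Plancherel's formula give
\[\norm{(\Lambda_q-\Lambda_0)f}_{L^2(\Sigma)}\leq C\delta^{5/2}\norm q_{L^\infty}\norm{e^{-t}f}_{H^{3/2}(\R;L^2(\partial\Omega))}.\]
By density and (\ref{born}), this extends to all $f\in H^{3/2}(\R;L^2(\partial\Omega))$ supported in $[0,2T]$. Every $f\in L$ is the restriction of such a function, with norm at most $C\norm f_L$. Indeed, the conditions $f_{\vert t=0}=0$ and $t^{-1/2}\partial_tf\in L^2$ are those that allow extension by $0$ to $t<0$ in $H^{3/2}$ (see \cite[Chapter 1, Section 11]{LM}). \cqfd

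\noindent\textbf{Proof of Theorem \ref{t2}(i).} Take $q_\delta=c\delta^\alpha\phi((x-x_0)/\delta)$, where $\phi\in\mathcal C_0^\infty(B(0,1))$ is real and $\max|\phi|=1$. For $c$ small enough, $q_\delta\in B_M$, and Lemma \ref{bump} gives the result. \cqfd

\subsection{Instability below the critical time}

Let $T<T_-$. There are $x_0\in\Omega$, $\xi_0\in\S^2$ and $\eta>0$ such that $\ell_-(x_0,\theta)+\ell_-(x_0,\theta^{\xi_0})>T+2\eta$ for all $\theta$. The function $\ell_-$ is lower semicontinuous. By compactness of $\S^2$, there is therefore a closed ball $B\subset\Omega$ centered at $x_0$ such that
\begin{equation}\label{invis}
\ell_-(x,\theta)+\ell_-(y,\theta^{\xi_0})>T+2\eta,\qquad x,y\in B,\quad\theta\in\S^2.
\end{equation}
Fix smooth functions $\chi,\tilde\chi$ supported in $B$, with $0\leq\chi\leq1$, $\chi(x_0)=1$ and $\tilde\chi=1$ on $\supp\chi$. Put
\[p_\lambda(x)=\chi(x)\cos(\lambda\xi_0\cdot(x-x_0)).\]
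Let $\mathcal X$ be the closed subspace of those $u\in L^2(Q)$ whose extension by $0$ solves $\Box u=0$ in $(-\infty,T)\times\Omega$. Define $\mathcal X'$ in the same way, with $(0,\infty)\times\Omega$. Let $E_0$ be the operator on $L^2(Q)$ obtained from $\E_0$ by extension by $0$ and restriction. Finally, put $\mathcal K_n=(p_\lambda E_0)^{n-1}p_\lambda$.

\begin{lemma}\label{odd}
For every odd $n$ and every $N$,
\[|\jb{\mathcal K_nu,v}|\leq C_{n,N}\lambda^{-N}\norm u\norm v,\qquad u\in\mathcal X,\quad v\in\mathcal X',\quad\lambda\geq1.\]
\end{lemma}
\textbf{Proof.} \emph{Step 1: localization.} Let $d=\dist(B,\partial\Omega)$. By finite speed of propagation, on $B$ we have $u=0$ for $t<d$ and $v=0$ for $t>T-d$. Since $\mathcal K_n$ is causal, only the times in $[d,T-d]$ contribute. Take a finite partition of unity $(\zeta_i)$ on this interval, with $\zeta_i\in\mathcal C_0^\infty(0,T)$ and $\supp\zeta_i\subset[t_i,t_i+\eta]$. It is enough to bound $\jb{\mathcal K_n\tilde u,\tilde v}$, where
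\[\tilde u=\zeta_i\tilde\chi u,\qquad\tilde v=\zeta_j\tilde\chi v,\qquad t_i\leq t_j+\eta,\]
because the other terms vanish by causality. In this pairing we may replace $E_0$ by the convolution with the finite measure $\mathbf 1_{\{0<t<T\}}\delta(t-|x|)/(4\pi t)$. This convolution is a bounded Fourier multiplier on $L^2(\R^4)$.

\emph{Step 2: the frequencies of $\tilde u$ and $\tilde v$.} Consider the compact sets
\[A_1=\Big\{\theta:\min_{x\in B}\ell_-(x,\theta)\leq t_i+\eta\Big\},\qquad A_2=\Big\{\theta:\min_{x\in B}\ell_-(x,\theta)\leq T-t_j\Big\}.\]
By (\ref{invis}), they have open neighborhoods $V_1,V_2$ such that
\begin{equation}\label{sep}
|\theta'-\theta^{\xi_0}|\geq c>0,\qquad\theta\in V_1,\quad\theta'\in V_2.
\end{equation}
The wave front set of $u$ consists of covectors $(t,x;\rho,\rho\theta)$ with $\theta\in\S^2$, and it is invariant along the lines $s\mapsto(t-s,x+s\theta)$ inside the domain \cite[Section 8.3]{Ho}. If $t<\ell_-(x,\theta)$, such a line reaches negative times within $\Omega$, and there $u=0$. So only directions $\theta\in A_1$ occur in the wave front set of $\tilde u$. By \cite[Proposition 8.1.3]{Ho}, the Fourier transform $\mathcal F\tilde u$ is rapidly decreasing outside the cone
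\[\Gamma_1=\{(\rho,\xi):\rho\neq0,\ \xi\neq0,\ \sgn(\rho)\xi/|\xi|\in V_1\}.\]
The closed graph theorem on $\mathcal X$ makes this quantitative: for every $N$,
\[\norm{(|\rho|+|\xi|)^N\mathcal F\tilde u}_{L^2(\R^4\setminus\Gamma_1)}\leq C_N\norm u.\]
Moreover, since $\Box u=0$, the function $\Box^N\tilde u$ is obtained by applying to $u$ a differential operator of order $N$ with compactly supported coefficients. Thus $\|\Box^N\tilde u\|_{H^{-N}}\leq C_N\norm u$, which implies
\[\norm{(|\rho|-|\xi|)^N\mathcal F\tilde u}\leq C_N\norm u.\]
Up to an error $O(\lambda^{-\infty})\norm u$ in $L^2$, we may therefore restrict $\mathcal F\tilde u$ to the set
\[\mathcal G_1=\left\{\big||\rho|-|\xi|\big|\leq\lambda^{1/2}\right\}\cap\left(\Gamma_1\cup\{|\rho|+|\xi|\leq\lambda^{1/2}\}\right).\]
Reversing time, we may likewise restrict $\mathcal F\tilde v$ to the set $\mathcal G_2$ defined in the same way from the cone $\Gamma_2=\{-\sgn(\rho)\xi/|\xi|\in V_2\}$.

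\emph{Step 3: the frequencies do not match.} Up to an error $O(\lambda^{-\infty})$ in $L^\infty$, we may replace $\chi$ by a function with spectrum in $\{|\xi|\leq\lambda^{1/2}\}$. Then $\mathcal K_n$ preserves the time frequency. It shifts the space frequency by $k\lambda\xi_0+O(\lambda^{1/2})$, where $k$ is a sum of $n$ terms equal to $\pm1$. Since $n$ is odd, $k\neq0$. So the pairing vanishes unless there are $(\rho,\xi)\in\mathcal G_1$ and $(-\rho,\xi')\in\mathcal G_2$ with
\[\xi+\xi'=k\lambda\xi_0+O(\lambda^{1/2}),\qquad1\leq|k|\leq n.\]
For large $\lambda$ this forces $|\rho|\geq\lambda/3$. Hence $\theta=\sgn(\rho)\xi/|\xi|$ lies in $V_1$, $\theta'=\sgn(\rho)\xi'/|\xi'|$ lies in $V_2$, and
\[\rho(\theta+\theta')=k\lambda\xi_0+O(\lambda^{1/2}).\]
The unit vector $e=(\theta+\theta')/|\theta+\theta'|$ is then equal to $\pm\xi_0+O(\lambda^{-1/2})$. Since $\theta'=\theta^e$, we obtain $\theta'=\theta^{\xi_0}+O(\lambda^{-1/2})$. For large $\lambda$ this contradicts (\ref{sep}). Only the error terms remain, and the lemma follows. \cqfd

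\noindent\textbf{Proof of Theorem \ref{t2}(ii).} Let $q_\lambda=c\lambda^{-\alpha}p_\lambda$, with $c$ so small that $q_\lambda\in B_M$ and $c\norm E\leq\frac12$. We expand (\ref{born}) in a Neumann series. The terms of even order are the same for $q_\lambda$ and $-q_\lambda$, so
\begin{equation}\label{series}
\jb{(\Lambda_{q_\lambda}-\Lambda_{-q_\lambda})f,g}=2\sum_{n\text{ odd}}(c\lambda^{-\alpha})^n\jb{(p_\lambda E)^{n-1}p_\lambda\mathcal Pf,\mathcal P'g}.
\end{equation}
The terms with $n>n_0$ contribute $O(\lambda^{-\alpha n_0})\norm f\norm g$. It is thus enough to show that each term is $O(\lambda^{-\infty})\norm f\norm g$.

Put $E_1=E-E_0$. For $\phi\in\mathcal C_0^\infty((-\infty,T)\times\Omega)$, we have $E^t\Box\phi=E_0^t\Box\phi=\phi$ in $Q$. Hence $E_1$ and $\mathcal P$ take their values in $\mathcal X$. In the same way, $E_1^t$ and $\mathcal P'$ take their values in $\mathcal X'$. Writing $E=E_0+E_1$, we split the $n$-th pairing in (\ref{series}) into finitely many terms
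\[\jb{\mathcal K_{n_l}E_1\mathcal K_{n_{l-1}}E_1\cdots E_1\mathcal K_{n_1}\mathcal Pf,\mathcal P'g},\qquad n_1+\dots+n_l=n.\]
Since $n$ is odd, some $n_i$ is odd. The term is then of the form $\jb{\mathcal K_{n_i}u,v}$, with $u\in\mathcal X$, $v\in\mathcal X'$, $\norm u\leq C\norm f$ and $\norm v\leq C\norm g$. Lemma \ref{odd} shows that it is $O(\lambda^{-\infty})\norm f\norm g$. As $\norm f_{L^2(\Sigma)}\leq\norm f_L$, the proof is complete. \cqfd

\section{Appendix}

\subsection{The direct problem}

For $F\in L^2(Q)$, let $EF$ be the solution of $\Box w=F$ in $Q$, with $w=0$ on $\Sigma$ and zero Cauchy data at $t=0$. It is shown in \cite[Theorem 4.1 and its proof]{Ki} that, for $q=0$, problem (\ref{ibvp}) is well posed in the sense stated in the introduction, and that
\begin{equation}\label{hidden}
\norm{EF}_{\mathcal C([0,T];H^1(\Omega))}+\norm{EF}_{\mathcal C^1([0,T];L^2(\Omega))}+\norm{\partial_\nu EF}_{L^2(\Sigma)}\leq C\norm F_{L^2(Q)}.
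\end{equation}
For a complex $q\in L^\infty(\Omega)$, problem (\ref{ibvp}) is equivalent to the Volterra equation $u_q+E(qu_q)=u_0$. It is therefore well posed too.

The transpose $E^t$ is obtained from $E$ by reversing time. By (\ref{hidden}), the operators $\mathcal P=-(\partial_\nu E^t)^t$ and $\mathcal P'=-(\partial_\nu E)^t$ are bounded from $L^2(\Sigma)$ to $L^2(Q)$. Green's formula gives $u_0=\mathcal Pf$, and hence
\begin{equation}\label{born}
\jb{(\Lambda_q-\Lambda_0)f,g}=\jb{q(1+Eq)^{-1}\mathcal Pf,\mathcal P'g},\qquad f\in L,\quad g\in L^2(\Sigma).
\end{equation}
In particular, $\Lambda_q-\Lambda_0$ extends to a bounded operator on $L^2(\Sigma)$.

Now let $(u_1,u_2)$ be an admissible pair, and let $f={u_1}_{\vert\Sigma}\in L$. The function $w=u_{q_2}-u_1$ solves $(\Box+q_2)w=(q_1-q_2)u_1$, with zero initial and boundary data. Multiplying by $u_2$ and using Green's formula, we obtain the classical identity
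\begin{equation}\label{id}
\int_Q(q_1-q_2)u_1u_2\,dx\,dt=\int_\Sigma\left[(\Lambda_{q_1}-\Lambda_{q_2})f\right]u_2\,d\sigma\,dt.
\end{equation}

\subsection{Proof of Proposition \ref{p}}

(i) The first two inequalities follow from $\dist(x,\partial\Omega)\leq\ell_-(x,\theta)\leq\ell_+(x,\theta)$. Given $x$ and $\xi$, choose $\theta$ orthogonal to $\xi$ and to the axis of the guide. Then $\theta^\xi=-\theta$, and $\ell_+(x,\theta)+\ell_+(x,-\theta)$ is the length of a segment contained in $\overline\omega\times\{x_3\}$. Thus $T_+\leq\Diam(\omega)$.

Next, $\overline\Omega$ lies in a slab of thickness $w=\Width(\omega)$, with unit normal $e$. If $|\xi\cdot e|\geq1/\sqrt2$, take $\theta=\pm\xi$ pointing from $x$ to the nearer face. Then $\theta^\xi=\theta$ and $2\ell_+(x,\theta)\leq\sqrt2w$. Otherwise there is $\theta\perp\xi$ with $\theta\cdot e\geq1/\sqrt2$, and $\ell_+(x,\theta)+\ell_+(x,-\theta)\leq\sqrt2w$.

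(ii) If $\overline\omega\subset\omega'$, the function $\ell_+$ of $\omega$ is bounded by the function $\ell_-$ of $\omega'$. Hence $T_+(\omega)\leq T_-(\omega')$. For a strictly star-shaped domain this gives $T_+(\omega)\leq T_-(\mu\omega)=\mu T_-(\omega)$ for all $\mu>1$, so $T_-=T_+$. For arbitrary $\omega$, it shows that the open intervals $(T_-(\omega_s),T_+(\omega_s))$ are pairwise disjoint. At most countably many of them are nonempty.

(iii) Let $\omega=\{x_1^2/A^2+x_2^2/B^2<1\}$ with $A\geq B$. Take $x=0$ and $\xi=(0,1,1)/\sqrt2$. For $\theta=(a,b,c)\in\S^2$ we have $\theta^\xi=(-a,c,b)$ and $\ell_-(0,\theta)=(a^2/A^2+b^2/B^2)^{-1/2}$. By convexity of $t\mapsto t^{-1/2}$,
\[\ell_-(0,\theta)+\ell_-(0,\theta^\xi)\geq2\left(\frac{a^2}{A^2}+\frac{b^2+c^2}{2B^2}\right)^{-1/2}\geq2\min(A,\sqrt2B).\]
The right-hand side is the upper bound found in (i). \cqfd

\end{document}
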